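\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}

\title{A short construction of a leaf which is a $C^2$ nonleaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meni\~no Cot\'on proved that, for each $r<2$, some $5$-manifold is a proper leaf of a $C^r$ codimension one foliation and of a $C^\infty$ codimension two foliation, both on compact manifolds, without being homeomorphic to a leaf of any $C^2$ codimension one foliation on a compact manifold. We give a short proof in which one manifold serves for all $r$. It is a $\Z^2$-cover of a closed manifold with one connected summand changed. Both foliations come from a suspension and a single explicit $1$-form, and the obstruction is proved directly, without Duminy's theorem or the theory of levels.
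\end{abstract}

\maketitle

\section{Introduction}

J. Sondow \cite{Sondow} asked which manifolds occur as leaves of foliations on compact manifolds. One may restrict the codimension and the regularity of the foliation, and this note concerns the threshold $C^2$ in codimension one. As in \cite{Menino}, leaves are considered up to homeomorphism, and $C^r$ refers only to the holonomy maps. A leaf is \emph{proper} if it meets some transversal in an isolated point. Equivalently, all its intersections with transversals are isolated.

\begin{defn}[Nonleaf]
A \emph{$C^k$ nonleaf} is a manifold homeomorphic to no leaf of a transversely $C^k$ codimension one foliation on a compact manifold.
\end{defn}

The earlier results closest to our subject are these:
\begin{itemize}
\item The first nonleaves are due to Ghys \cite{Ghys1985} in class $C^0$, and to Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT} in class $C^2$.
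\item Ghys \cite{Ghys1995} realized in codimension two a family of manifolds whose fundamental groups encode arbitrary sequences of two symbols.
\item Meni\~no Cot\'on and Schweitzer \cite{MS} showed that, in a transversely oriented $C^2$ codimension one foliation of a compact manifold, a proper leaf with finitely many ends has only periodic ends.
\end{itemize}

Building on this work, Meni\~no Cot\'on \cite[Theorem 1]{Menino} obtained the following theorem, with the manifold allowed to depend on $r$.

\begin{thmA}\label{Thm1}
There is a $5$-manifold $Z$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ is a $C^2$ nonleaf;
\item $Z$ is a proper leaf of a codimension one foliation on a closed manifold which is of class $C^r$ for every $0\le r<2$;
\item $Z$ is a proper leaf of a $C^\infty$ codimension two foliation on a closed manifold.
\end{enumerate}
\end{thmA}

The proof in \cite{Menino} records an itinerary of a Denjoy diffeomorphism in one of Ghys' manifolds, and detects its nonperiodicity in an infinite amalgamated product. It builds the codimension one foliation by a sequence of turbulizations, tunnelings and gluings, and the codimension two foliation by Thurston's existence theorem \cite{Thurston}. For (a) it quotes the criterion of \cite{MS}, which rests on Duminy's theorem \cite{CC2002} and the theory of levels \cite{CC1981}.

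We use none of these. Our manifold is $\Z^2$-periodic outside a compact set, so there is no sequence to encode or recover. What excludes it in class $C^2$ is that infinitely many independent homology classes can be pushed to infinity. Parts (b) and (c) are a single construction, applied to two actions of $\Z^2$. Apart from elementary differential and algebraic topology, the only results we quote are Reeb stability and the topological invariance of $w_2$.

Several of the ideas are borrowed. Forcing a leaf to be proper by a piece which cannot be repeated goes back to \cite{Ghys1985} and is also used in \cite{Menino}. The conclusion of Proposition~\ref{p:limit} is known from the proof of the criterion in \cite{MS}. Our direct argument for it uses the distortion estimate of Schwartz \cite{Schwartz} and Sacksteder \cite{Sacksteder}, in the spirit of Hector's lemma and of Duminy's theorem (see \cite{Navas}). The action in Lemma~\ref{l:action} is Pixton's \cite{Pixton}, in the regularity obtained by Tsuboi \cite{Tsuboi}, and we write it in coordinates due to Yoccoz (see \cite{Navas}). The form in Lemma~\ref{l:plug} is a version of Reeb's turbulization, applied to round handles in the sense of Asimov \cite{Asimov}.

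\section{Perturbed covers and nonleaves}\label{s:nonleaf}

Let $\Sigma_2$ be the closed orientable surface of genus two, and let $\Sigma$ be its infinite cyclic cover dual to a nonseparating simple curve. The surface $\Sigma$ has infinite genus.

Let $P$ be the nontrivial $S^2$-bundle over $S^2$. It arises from $S^4=(S^1\times D^3)\cup(D^2\times S^2)$ by surgery on a circle: replace $S^1\times D^3$ by $D^2\times S^2$, glued by the nontrivial loop of $SO(3)$. Fix a closed $4$-disk $D\subset S^4$ away from the surgery, so that also $D\subset P$, and a small closed $5$-ball $\Delta\subset\mathring D\times S^1$. Put
\[
V=(S^4\times S^1)\setminus\mathring\Delta,\qquad V'=(P\times S^1)\setminus\mathring\Delta .
\]
These manifolds have the same boundary sphere. Let
\[
X=(\Sigma_2\times S^1\times S^2)\,\#\,(S^4\times S^1),
\]
the sum being taken along a ball which misses $\Sigma_2\times S^1\times\{*\}$. The $\Z^2$-cover $\Sigma\times\R\times S^2$ of the first summand induces a $\Z^2$-cover $\wX$ of $X$, in which each lift of that ball is replaced by a copy of $V$.

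\begin{defn}[Perturbed cover]
Fix one of these copies, still denoted by $V$. The manifold $Z$ is obtained from $\wX$ by replacing $V$ with $V'$.
\end{defn}

For a manifold $L$, let $H_1^\infty(L)\subset H_1(L;\Q)$ be the subspace of classes which can be represented outside every compact set. The class $w_2$ is defined for topological manifolds and is natural under open topological embeddings \cite{Fadell}.

\begin{lemma}\label{l:properties}
The manifold $Z$ has the following properties.
\begin{enumerate}[label=\textup{\textbf{P.\arabic*}}]
\item\label{P1} It has one end.
\item\label{P2} We have $w_2(Z\setminus V')=0$, while $V'$ contains a compact simply connected $5$-manifold $N$ with $w_2(\mathring N)\ne0$.
\item\label{P3} The space $H_1^\infty(Z)$ is infinite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover $\wX$ has one end because $\Z^2$ does, and \ref{P1} follows. The manifold $X$ is spin, hence so is $\wX\setminus V=Z\setminus V'$. A section of $P\to S^2$ has odd self-intersection, so $w_2$ is nonzero on it. For $N$ take a tubular neighborhood of this sphere in $V'$.

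Finally, $Z$ contains $\Sigma\times\R\times\{*\}$ as a closed subset. The inclusion is injective on $H_1$, as one sees by collapsing the summands and projecting to $\Sigma$. Every cycle in $\Sigma\times\R\times\{*\}$ slides to infinity along $\R$, which proves \ref{P3}.
\end{proof}

We shall see that these three properties are incompatible in a $C^2$ leaf. In the rest of this section all foliations have codimension one and live on a closed manifold $M$. If boundary is allowed, with the foliation tangent or transverse to it, pass to the double. This is harmless: we use the $C^2$ hypothesis only to know that $\log|g'|$ is locally Lipschitz for the transition maps $g$, and doubling preserves this.

We need Reeb stability in the following form. \emph{If $N$ is a compact simply connected submanifold of codimension zero in a leaf, then its inclusion extends to an embedding of $N\times(-1,1)$ in $M$, with each $N\times\{t\}$ in a leaf and each $\{x\}\times(-1,1)$ a transversal.} This holds in class $C^0$, by lifting $N$ along a transverse one-dimensional foliation \cite{Siebenmann}, \cite[Chapter IV]{HH}.

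\begin{prop}\label{p:proper}
Every leaf $L$ homeomorphic to $Z$ is proper.
\end{prop}

\begin{proof}
Identify $L$ with $Z$ and apply Reeb stability to the manifold $N$ of \ref{P2}. The slices $N\times\{t\}$ miss $V'$ for small $t\ne0$. Indeed, suppose that $(x_j,t_j)\in V'$ and $t_j\to0$. Since $V'$ is compact, a subsequence converges in the leaf topology to a point of $N\times\{0\}$. It then lies eventually in the plaque of that point, which forces $t_j=0$.

If one of these slices lay in $L$, then $\mathring N$ would be homeomorphic to an open subset of $Z\setminus V'$, against \ref{P2}. So $(x,0)$ is an isolated point of $L\cap(\{x\}\times(-1,1))$.
\end{proof}

We now attach a graph to a proper leaf $L$ of a $C^2$ foliation. Cover $M$ by finitely many foliated charts $\R^d\times T_i$, where the $T_i\subset\R$ are disjoint bounded open intervals. Take them so small that any two which meet lie in a common foliated chart with contractible plaques. Then the transition maps $\gamma_{ij}$ are well defined, and two plaques which meet lie in a contractible subset of their leaf.

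Choose compact boxes $K_i=D^d\times T_i'$ in these charts, with interiors covering $M$. Since $L$ is proper, the trace of $\overline L$ on $T_i$ is nowhere dense, so we may take the endpoints of $T_i'$ outside it. Let $O\subset\bigcup T_i'$ be the trace of $L$. It is a bounded set of isolated points. The relatively compact plaques $\Pi_x=\mathring D^d\times\{x\}$, $x\in O$, form a locally finite open cover of $L$.

The projection of $\overline L\cap K_i\cap K_j$ to $T_i$ is a compact subset of $\mathring T_i'\cap\gamma_{ij}^{-1}(\mathring T_j')$. Cover it by finitely many compact intervals in this open set, with endpoints outside $\overline O$. The restrictions of the $\gamma_{ij}$ to these intervals, together with their inverses, are the \emph{generators}. There are finitely many, they preserve $O$, and the endpoints of their domains avoid $\overline O$.

Join $x\in O$ to $g(x)$ for each generator $g$ defined at $x$. Distinct points whose plaques meet are adjacent, so $O$ is a connected, locally finite graph. For $A\subset O$, put $\Pi(A)=\bigcup_{x\in A}\Pi_x$, and let $\partial A$ be the set of points of $A$ adjacent to $O\setminus A$. Then
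\begin{equation}\label{e:cut}
\Pi(A)\cap\Pi(O\setminus A)\subset\Pi(\partial A).
\end{equation}

\begin{prop}\label{p:limit}
If a proper leaf $L$ of a $C^2$ foliation has finitely many ends, then $\overline L\setminus L$ is a finite union of compact leaves.
\end{prop}

\begin{proof}
The preimage of $L$ in the transverse orientation cover consists of one or two proper leaves with finitely many ends, and the conclusion descends from them to $L$. So assume that the generators are increasing. It suffices to prove that $O$ has finitely many accumulation points, and we may suppose that $O$ is infinite.

By \eqref{e:cut}, a partition of $O$ into $k$ infinite sets with finite boundary gives at least $k$ ends of $L$. Take such a partition with $k$ maximal, and let $E$ be one of its members. By maximality,
\begin{equation}\label{e:end}
\text{every infinite subset of $E$ with finite boundary is cofinite in $E$.}
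\end{equation}
Let $\Lambda$ be the set of accumulation points of $E$, and suppose that $\Lambda$ is infinite.

Put $\lambda(x)=\operatorname{dist}(x,\Lambda)$. This function is positive on $O$, and for each $t>0$ only finitely many $x\in E$ have $\lambda(x)\ge t$. The generators preserve $\Lambda$, because $\partial E$ is finite. Fix $\delta>0$ such that $\lambda>\delta$ on $\partial E$, and such that a generator defined at a point of $\overline O$ is defined on its $\delta$-neighborhood.

\medskip
\noindent\textbf{Step 1: A ray of gaps.}
A \emph{gap} is a component of $\R\setminus\Lambda$ which meets $E$. There are infinitely many gaps, since otherwise $\Lambda$ would consist of their endpoints. All but finitely many are \emph{short}, that is, of length less than $\delta/2$.

Give each bounded gap $I$ the increasing affine coordinate in which $I=(0,1)$. Suppose that $I$ is short and that a generator $g$ is defined at a point of $\overline O$ with coordinate in $[-2,2]$. By the choice of $\delta$, it is defined on all of $[-2,2]$, sends the points of $E$ there into $E$, and maps $I$ onto a gap.

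Join two gaps if they contain adjacent points of $E$. The resulting graph is locally finite, since each short neighbor of a gap $I'$ has the form $g^{-1}(I')$. It has finitely many components, since each component of the subgraph $E$ meets $\partial E$, unless $E=O$. By K\"onig's lemma it contains an infinite path $I_0,I_1,\dots$ of distinct gaps.

\medskip
\noindent\textbf{Step 2: Distortion.}
If $I$ is short and $g(I)=I'$, then $g$, written in the coordinates of $I$ and $I'$, fixes $0$ and $1$. Its derivative therefore equals $1$ somewhere in $(0,1)$. Hence $|\log g'|\le\kappa|I|$ on $[-2,2]$, where $\kappa/3$ is a common Lipschitz constant for the functions $\log g'$ in the original coordinate.

Fix $0<\sigma_0<\delta/2$ with $e^{\kappa\sigma_0}\le2$. Consider a path of gaps whose lengths add up to at most $\sigma\le\sigma_0$, with a generator chosen for each step. By induction on the number of steps, the composition $h$, written in the coordinates of the first and last gaps, is defined on $[-1,1]$ and satisfies there
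\begin{equation}\label{e:dist}
h(0)=0,\qquad h(1)=1,\qquad \tfrac12\le e^{-\kappa\sigma}\le h'\le e^{\kappa\sigma}\le2 .
\end{equation}
It sends points of $E$ into $E$. We call this \emph{transport} along the path.

\medskip
\noindent\textbf{Step 3: Transport is eventually independent of the path.}
Discard initial terms so that $\sum|I_n|\le\sigma_0$, and work in the coordinate of $I_0$. Choose $y\in E\cap I_0$ and put $\mu=\min(y,1-y)$. Since $0\in\Lambda$, there is $z\in E$ with $|z|<\mu/16$. Choose $\rho>0$ so that the $2\rho$-neighborhoods of $y$ and $z$ lie in $(-1,1)$ and meet $O$ only at their centers.

Transport $y,z$ along the ray to points $y_n,z_n$. By \eqref{e:dist}, in the coordinate of $I_n$ these lie in $[-1,1]$, and their $\rho$-neighborhoods meet $O$ only at their centers. The number $\rho$ does not depend on $n$.

Choose $\varepsilon>0$ with $2\varepsilon\le\sigma_0$ and $e^{2\kappa\varepsilon}-1<\rho$. Delete finitely many gaps so that the others have total length at most $\varepsilon$. Some component $\Gamma$ of the remaining graph contains a tail $I_n,I_{n+1},\dots$ of the ray. For each $I\in\Gamma$, transport $y_n,z_n$ along a chosen simple path in $\Gamma$ from $I_n$ to $I$, obtaining $y_I,z_I\in E$. We claim that
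\begin{equation}\label{e:equiv}
g(y_I)=y_{I'}\quad\text{and}\quad g(z_I)=z_{I'}\qquad\text{whenever $I,I'\in\Gamma$ and $g(I)=I'$.}
\end{equation}
Indeed, go from $I_n$ to $I$ by the chosen path, apply $g$, and return by the inverse of the path chosen for $I'$. The sum of the lengths is at most $2\varepsilon$. By \eqref{e:dist}, the composition moves each point of $[-1,1]$ by less than $\rho$. It preserves $O$, so it fixes $y_n$ and $z_n$. This proves \eqref{e:equiv}.

\medskip
\noindent\textbf{Step 4: The contradiction.}
Applying \eqref{e:dist} to the two transports, we find $y_I\in I$ and
\begin{equation}\label{e:closer}
0<\lambda(z_I)<\tfrac{\mu}{4}|I|\le\lambda(y_I),\qquad |z_I-y_I|\le2|I|,
\end{equation}
with distances measured in the original coordinate. In particular, the sets $\{y_I\}_{I\in\Gamma}$ and $\{z_I\}_{I\in\Gamma}$ are infinite. By Step 1 and \eqref{e:equiv}, a point $y_I$ or $z_I$ can lie in the boundary of its set only if $I$ is adjacent to a deleted gap. So both sets have finite boundary, and by \eqref{e:end} both are cofinite in $E$.

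Define $\psi(y_I)=z_I$. Starting from any point of $E$, take successive preimages under $\psi$. The value of $\lambda$ increases strictly at each step, so the process stops, necessarily in the finite set $E\setminus\{z_I\}_{I\in\Gamma}$. Thus $E$ is a finite union of forward orbits of $\psi$.

An infinite forward orbit consists of distinct points $y_I$, so it visits distinct gaps. By \eqref{e:closer} its steps are summable, and it converges. Hence $\Lambda$ is finite, a contradiction.
\end{proof}

\begin{lemma}\label{l:homology}
If $L$ is a proper leaf of a $C^2$ foliation and $\overline L\setminus L$ is a finite union of compact leaves, then $H_1^\infty(L)$ is finite dimensional.
\end{lemma}

\begin{proof}
The set $O$ has finitely many accumulation points. Up to a finite set, it is therefore a disjoint union of finitely many monotone sequences, each listing the points of $O$ near one side of one accumulation point. Let $\nu(x)\ge1$ be the position of $x$ in its sequence, and put $\nu=0$ on the remaining points.

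Each generator either is undefined on a tail of a given sequence, or maps a tail monotonically onto a tail of one of the sequences. In the second case it shifts $\nu$ by a constant on that tail. So $|\nu(x)-\nu(y)|$ is bounded over adjacent pairs, and the cofinite sets $A_n=\{\nu\ge n\}$ satisfy $\#\partial A_n\le k$ for some $k$ independent of $n$.

For any two points of $\partial A_n$ whose plaques meet, join the centers of these plaques by a path in their union. Each such union lies in a contractible subset of $L$, so every loop in $\Pi(\partial A_n)$ is freely homotopic in $L$ to a concatenation of these paths. Hence the image of $H_1(\Pi(\partial A_n);\Q)$ in $H_1(L;\Q)$ has dimension at most $k^2$.

Let $H\subset H_1^\infty(L)$ be a finite dimensional subspace. For large $n$, its classes are represented in $\Pi(O\setminus A_n)$. They are also represented in $\Pi(A_n)$, whose complement is compact. By the Mayer--Vietoris sequence and \eqref{e:cut}, they are represented in $\Pi(\partial A_n)$. Thus $\dim H\le k^2$.
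\end{proof}

\begin{cor}\label{c:nonleaf}
The manifold $Z$ is a $C^2$ nonleaf.
\end{cor}

\begin{proof}
A $C^2$ leaf homeomorphic to $Z$ would be proper by Proposition~\ref{p:proper}, and would have one end by \ref{P1}. Proposition~\ref{p:limit} and Lemma~\ref{l:homology} would then contradict \ref{P3}.
\end{proof}

\section{Realization of the perturbed cover}\label{s:realization}

Call a nonempty open set \emph{wandering} for an action of $\Z^2$ if its translates by distinct elements are disjoint. Both realizations follow from the next statement.

\begin{prop}\label{p:realization}
Let $\Z^2$ act by $C^r$ diffeomorphisms, $1\le r\le\infty$, on a closed manifold $T$ of dimension $q\in\{1,2\}$, with a wandering open set $W$. Then $Z$ is a proper leaf of a $C^r$ codimension $q$ foliation on a closed manifold.
\end{prop}

The proof uses a plug which turns one copy of $V$ into $V'$.

\begin{lemma}\label{l:plug}
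There is a compact $6$-manifold $Q$ with corners, carrying a $C^\infty$ codimension one foliation $\GG$, such that:
\begin{enumerate}[label=\textup{\textbf{A.\arabic*}}]
\item\label{A1} near the boundary, $(Q,\GG)$ coincides with $V\times[-1,1]$ foliated by the slices $V\times\{t\}$;
\item\label{A2} the leaf containing $\partial V\times\{0\}$ is $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue two copies of the trace of the surgery from $S^4$ to $P$ along $P$. This gives a compact $5$-manifold $B$ with a Morse function $F:B\to[-1,1]$, whose critical values are $\pm\frac12$ and whose zero level is $P$. Near $\partial B$ and on $D\times[-1,1]$, the pair $(B,F)$ coincides with $(S^4\times[-1,1],t)$.

Let $\phi$ be the angle on $S^1$. Choose a smooth function $f$, compactly supported in $\mathring D\times S^1$, with $df=d\phi$ near the ball $\Delta$. Regard it as a function on $B\times S^1$, independent of $t$ on $D\times[-1,1]\times S^1$ and zero elsewhere. Choose a smooth function $\beta$ on $[-1,1]$ which vanishes near $-1$, $0$ and $1$, with $\beta(\pm\frac12)\ne0$. On $B\times S^1$ put
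\[
\omega=dF+\beta(F)\,(d\phi-df).
\]
Since $d\omega=\beta'(F)\,\omega\wedge(d\phi-df)$, this form is integrable. It has no zeros. On $D\times[-1,1]\times S^1$ we have $\omega(\partial_t)=1$. Elsewhere $\omega=dF+\beta(F)\,d\phi$, and $\beta(F)\ne0$ wherever $dF=0$.

Let $Q$ be $B\times S^1$ with $\mathring\Delta\times[-1,1]$ removed, and let $\GG$ be defined by $\omega$. Near $\partial Q$ we have $\omega=dt$, which gives \ref{A1}. Since $\beta(0)=0$, the level $\{F=0\}=V'$ is a leaf, which gives \ref{A2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:realization}]
The suspension $(\wX\times T)/\Z^2$ is a closed manifold, foliated by the images of the slices $\wX\times\{\tau\}$. As $W$ is wandering, $\wX\times W$ embeds in it as an open saturated set. Embed $[-1,1]\times R$ smoothly in $W$, where $R$ is a point if $q=1$ and a circle if $q=2$.

Remove $V\times[-1,1]\times R$ from this open set and insert $Q\times R$, foliated by the products of the leaves of $\GG$ with points of $R$. By \ref{A1}, the result is a $C^r$ foliation of a closed manifold. By \ref{A2}, for $\tau\in\{0\}\times R$ the leaf containing $(\wX\setminus V)\times\{\tau\}$ is $(\wX\setminus V)\cup V'=Z$. For $x\notin V$ this leaf meets the transversal $\{x\}\times W$ exactly once, so it is proper.
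\end{proof}

\begin{lemma}[Pixton, Tsuboi]\label{l:action}
There is an action of $\Z^2$ on the circle which has a wandering interval and is of class $C^{1+\alpha}$ for every $0<\alpha<1$.
\end{lemma}

\begin{proof}
For $n\in\Z$ put $c_n=(|n|+2)\log^2(|n|+2)$ and
\[
x_n(s)=\sum_{j<n}\frac{\pi}{c_j}+\int_{-\infty}^s\frac{du}{u^2+c_n^2}.
\]
The map $x_n$ is a diffeomorphism from $\R$ onto an open interval $J_n$ of length $\pi/c_n$. These intervals are consecutive, and they fill a circle of length $\sum_j\pi/c_j<\infty$ up to a countable set. Let $(k,m)\in\Z^2$ act by the circle homeomorphism $h$ with
\[
h(x_n(s))=x_{n+k}(s+m).
\]
The interval $x_0((0,1))$ is wandering.

Fix $(k,m)$. Put $\zeta=s+ic_n$ and $d_n=m+i(c_{n+k}-c_n)$, so that $|d_n|=O(\log^2(|n|+2))$. On $J_n$ we have
\[
h'=|v|^2,\qquad\text{where}\quad v=\frac{\zeta}{\zeta+d_n}.
\]
Thus $h'$ tends to $1$ at both ends of $J_n$. Moreover $|v|\le1+|d_n|/c_{n+k}$ is bounded independently of $n$. Since $ds/dx=|\zeta|^2$, we get $|dv/dx|=|d_n||v|^2$, and so $|h''|\le2|d_n||v|^3=O(|d_n|)$.

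The $\alpha$-H\"older constant of $h'$ on $J_n$ is therefore $O(|d_n||J_n|^{1-\alpha})$, which is bounded in $n$. It follows that $h'$, extended by $1$ outside $\bigcup J_n$, is $\alpha$-H\"older on the whole circle. The continuous map $h$ has this function as its derivative off a countable set, hence everywhere. The same applies to $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Part (a) is Corollary~\ref{c:nonleaf}. For (b), apply Proposition~\ref{p:realization} to the action of Lemma~\ref{l:action}; the construction does not depend on $r$. For (c), apply it to the action of $\Z+i\Z$ by translations on the Riemann sphere $\C\cup\{\infty\}$. This action is smooth, and the open unit square is wandering.
\end{proof}

\section{Further remarks}

\begin{rem}[The exact threshold]
Section~\ref{s:nonleaf} applies whenever the transition maps are $C^1$ diffeomorphisms with locally Lipschitz derivative. So $Z$ is a leaf when the derivative of the holonomy may be H\"older, of any exponent less than one, and is not a leaf when it must be Lipschitz.
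\end{rem}

\begin{rem}[Higher dimensions]
Theorem~\ref{Thm1} holds in every dimension $5+k$, $k\ge1$, for the manifold $Z\times S^k$. Properties \ref{P1}--\ref{P3} persist, with $V'\times S^k$ and $N\times D^k$ in place of $V'$ and $N$. The realizations are obtained by multiplying the ambient manifolds and their leaves by $S^k$.
\end{rem}

\begin{rem}[Ghys' manifolds]
The construction of \cite{Menino} has other applications, concerning Ghys' manifolds and minimal sets with pairwise nonhomeomorphic leaves. The argument given here does not address them.
\end{rem}

Proposition~\ref{p:limit} and Lemma~\ref{l:homology} hold for leaves of any dimension. Dimension five enters only through the choice of $Z$, which suggests the following question.

\begin{quest}
Does some $3$-manifold have the three properties in Theorem~\ref{Thm1}?
\end{quest}

\end{document}
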